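\documentclass{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}

\title{One Row and One Column per Query: A Short Proof of the First-order Lower Bound for Zero-sum Matrix Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order query to a $K\times K$ zero-sum game reveals the payoff of every action against a chosen pair of mixed strategies. Hadiji, Sachs, van Erven and Koolen proved that an exact equilibrium costs at least $K/2-1$ queries, and gave a lower bound logarithmic in $1/\eps$ for $\eps$-equilibria. We prove both results by one elementary induction. Any smaller game can be bordered with one row and one column, neither of use to its player, in such a way that the answer to the first query does not depend on the smaller game. Repeating this step shows that an $\eps$-equilibrium costs at least $\min\{K-1,\ \log(1/\eps)/(2\log K)-1\}$ queries, which implies the original bounds for all values of the parameters. A short additional argument shows that the query complexity of exact equilibria is precisely $K$.
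\end{abstract}

\section{Introduction}

Consider the zero-sum game
\[
  \min_{p\in\Delta_K}\ \max_{q\in\Delta_K}\ p^\top Mq ,
\]
where $\Delta_K$ is the probability simplex and the matrix $M$, with entries in $[-1,1]$, is unknown. A learner may repeatedly submit a pair $(p,q)$ and observe $Mq$ and $M^\top p$. After $K$ such queries it can know every entry, so the natural question is:
\begin{center}
\emph{Can a learner find an accurate equilibrium much sooner than it can read the matrix?}
\end{center}
Let $T(\eps)$ be the number of queries needed to find an $\eps$-equilibrium of every such game. The main theorem of \citet[Theorem~17]{HSEK} says that a learner which does so with $1\le T\le (K-3)/2$ queries must have
\begin{equation}\label{eq:old-gap}
  \eps\ \ge\ \frac1{2^{10}K^4}\Big(\frac1{2^{11/2}K^{5/2}T}\Big)^{T+1},
\end{equation}
and that, for $0<\eps\le 1/(e\,2^{11}K^4)$ and $\ell=-\log(2^{11}K^4\eps)$,
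\begin{equation}\label{eq:old-query}
  T(\eps)\ \ge\ \min\Big\{\frac{\ell}{\log(2^{11/2}K^{5/2})+\log\ell}-1,\ \frac K2-1\Big\}.
\end{equation}
Its companion for exact equilibria \citep[Theorem~11]{HSEK} is
\begin{equation}\label{eq:old-exact}
  T(0)\ \ge\ K/2-1 .
\end{equation}

\subsection{Contributions}

\paragraph{A Short Proof}
We show that $T\le K-2$ queries cannot guarantee an accuracy better than $K^{-2(T+1)}$ (Theorem~\ref{thm:main} in Section~\ref{sec:lower}). The bounds \eqref{eq:old-gap}--\eqref{eq:old-exact} follow at once (Corollary~\ref{cor:old}). The proof consists of one block matrix and an induction on the number of queries. It uses no projections, probability or outside results.

\paragraph{The Exact Query Complexity}
The same induction gives $T(0)=K$ (Theorem~\ref{thm:exact}), which removes the factor of two between \eqref{eq:old-exact} and the trivial upper bound. To our knowledge this is new.

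\subsection{Related Work}

\paragraph{The Original Proof}
\citet{HSEK} work in a small ball around $\frac12I_K$, where all approximate equilibria are fully mixed. They show that an approximate equilibrium shared by all candidate matrices is close to the span of the queries, and deduce that a multiple of the all-ones vector is close to the span of the answers. Their adversary then limits the decay of this last distance through rank-one updates. Our argument needs none of these estimates.

\paragraph{Later Lower Bounds}
\citet{KS} prove that $\tilde\Omega(\eps^{-2/3})$ queries are necessary, provided that $K$ is at least of order $T^2\log T$. They use a chain of rank-one matrices built from projected Gaussian vectors, concentration inequalities, and a reduction between the $\ell_1$ ball and the simplex. \citet{WF} obtain the same exponent for randomized learners from estimates on the smallest singular value of a Gaussian matrix; their bound is at most of order $K/(\log^2K\log\log K)$. \citet{Tsuchiya} uses a chain of the same form as \citep{KS}, with different vectors, to show that $\Omega(\log K)$ queries are necessary for $\eps\le1/12$. For moderate $\eps$ these results are stronger than the bounds considered here. None of them reaches a number of queries linear in $K$, as \eqref{eq:old-gap}--\eqref{eq:old-exact} do.

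\paragraph{Ideas We Borrow}
The adversaries of \citep{HSEK,KS,Tsuchiya} all modify the matrix in directions that past queries cannot see, and so does ours. Certifying the gap by one pure row and one pure column is taken from \citep{Tsuchiya}. Passing to a smaller instance after each query, and counting the output as a last query, are classical devices \citep{NY,Nemirovsky}. The classical reduction relies on rotations, which do not preserve the simplex. We replace them by a pivot step from Gaussian elimination, arranged so that the eliminated row and column are useless to the players.

\section{Setting and Notation}

\paragraph{General Notation}
We write $\cM_K$ for the set of $K\times K$ matrices with entries in $[-1,1]$, and $\one$ for the all-ones vector. The gap of $(p,q)\in\Delta_K\times\Delta_K$ is
\[
  g(M,p,q)=\max_j\,(M^\top p)_j-\min_i\,(Mq)_i .
\]
As in \citep{HSEK}, the pair is an $\eps$-equilibrium if $g(M,p,q)\le2\eps$.

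\paragraph{Query Model and Objective}
The answer to a query $(p,q)$ is $(Mq,M^\top p)$. A \emph{query strategy} of length $T$ is a deterministic rule that chooses $T$ queries in $\R^K\times\R^K$, each as a function of the earlier answers. Two matrices are \emph{indistinguishable} for the strategy if they produce the same answers, and hence the same queries. A \emph{learner} is a query strategy followed by a recommendation in $\Delta_K\times\Delta_K$ that is a function of the answers.

In the model of \citep{HSEK} the queries must also be probability vectors. Accordingly, $T(\eps)$ is the least length of a learner that queries in $\Delta_K\times\Delta_K$ and recommends an $\eps$-equilibrium of every $M\in\cM_K$. We allow arbitrary real queries in the lower bound because the induction needs them; this only makes the bound stronger.

\section{Upper Bounds}

Optimistic mirror descent gives $T(\eps)=O(\log(K)/\eps)$ \citep{RS}, and \citet{KOS} show that $\tilde O(\eps^{-2/3})$ matrix-vector products suffice. For comparison with our results we need only the following observation, whose first half appears in \citep{HSEK}.

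\begin{proposition}\label{prop:upper}
We have $T(0)\le K$. With arbitrary real queries, $K-1$ queries suffice to find an exact equilibrium.
\end{proposition}

\begin{proof}
Querying the standard basis vectors $e_1,\dots,e_K$ reveals $M$. The queries $p_t=q_t=e_t-e_K$, for $t<K$, reveal all differences of rows and all differences of columns. They determine $M$ up to a multiple of $\one\one^\top$, which does not affect the equilibria.
\end{proof}

\section{A Short Proof of the Lower Bound}\label{sec:lower}

\subsection{Overview}

A column with only positive entries guarantees a positive payoff to the maximizer. A row with only negative entries guarantees a negative payoff to the minimizer. We show that fewer than $K$ queries cannot tell these two situations apart.

Given the first query, we sacrifice the row and the column on which it puts the most weight, and fill them so that they cancel the contribution of the rest of the matrix to the answer. We also shift that row up and that column down, so that a positive column of the remaining game stays positive and a negative row stays negative. The learner is left with one query fewer, in a game with one action fewer per player.

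\subsection{Proof: Approximate Equilibria}

\paragraph{Step I: Absorbing One Query}
Let $K\ge2$ and fix $a,b\in[-1,1]^{K-1}$. For $N\in\cM_{K-1}$, define the bordered matrix
\[
  B(N)=\frac1{K^2}
  \begin{pmatrix}
    a^\top Nb & K\one^\top-a^\top N\\[2pt]
    -K\one-Nb & N
  \end{pmatrix}.
\]

\begin{lemma}\label{lem:border}
\textup{(i)} We have $B(N)\in\cM_K$. Apart from the corner, the entries of its first row are at least $K^{-2}$, and those of its first column are at most $-K^{-2}$.

\textup{(ii)} Any query $(p,q)$ to $B(N)$ can be answered using one query to $N$. If $p$ is a multiple of $(1,a)$ and $q$ is a multiple of $(1,b)$, no query to $N$ is needed.
\end{lemma}

\begin{proof}
(i) The entries of $a^\top N$ and $Nb$ have absolute value at most $K-1$. Hence those of $K\one^\top-a^\top N$ and $K\one+Nb$ lie in $[1,2K-1]\subseteq[1,K^2]$. Also $|a^\top Nb|\le(K-1)^2$.

(ii) Write $B(N)=B(0)+K^{-2}L^\top NR$, with the $(K-1)\times K$ matrices $L=(-a\ \ I)$ and $R=(-b\ \ I)$. Then $B(N)q$ and $B(N)^\top p$ can be computed from $NRq$ and $N^\top Lp$, which form the answer of $N$ to the query $(Lp,Rq)$. In the special case, $Lp=Rq=0$.
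\end{proof}

\paragraph{Step II: Induction on the Number of Queries}

\begin{lemma}\label{lem:pair}
Let $0\le T<K$. For every query strategy of length $T$, there are indistinguishable matrices $M^+,M^-\in\cM_K$ such that some column of $M^+$ has all entries at least $K^{-2T}$, and some row of $M^-$ has all entries at most $-K^{-2T}$.
\end{lemma}

\begin{proof}
For $T=0$, take $M^\pm=\pm\one\one^\top$. Let $T\ge1$. The first query $(p_1,q_1)$ does not depend on the matrix. Relabel the rows and the columns so that, in both $p_1$ and $q_1$, the first coordinate is largest in absolute value. Then $p_1$ and $q_1$ are (possibly zero) multiples of $(1,a)$ and $(1,b)$, for some $a,b\in[-1,1]^{K-1}$. Use these vectors to define $B$.

By Lemma~\ref{lem:border}, running the strategy on $B(N)$ amounts to a query strategy of length $T-1$ on $N\in\cM_{K-1}$. Let $N^+,N^-$ be the matrices that the induction hypothesis provides for it. Then $M^\pm=B(N^\pm)$ belong to $\cM_K$ and are indistinguishable for the original strategy.

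Some column of $N^+$ has all entries at least $(K-1)^{-2(T-1)}\ge K^{-2(T-1)}$. In $M^+$ this column is divided by $K^2$ and gains one entry, which is at least $K^{-2}$. So all its entries are at least $K^{-2T}$. In the same way, the negative row of $N^-$ is divided by $K^2$ and gains one entry, which is at most $-K^{-2}$.
\end{proof}

\paragraph{Step III: Conclusion}

\begin{theorem}\label{thm:main}
Let $0\le T\le K-2$. For every learner of length $T$, there is a matrix in $\cM_K$ on which its recommendation has gap at least $2K^{-2(T+1)}$. Consequently, for $K\ge2$, we have $T(0)\ge K-1$ and
\begin{equation}\label{eq:new-query}
  T(\eps)\ \ge\ \min\Big\{\frac{\log(1/\eps)}{2\log K}-1,\ K-1\Big\}
  \qquad\text{for all }\eps>0 .
\end{equation}
\end{theorem}

\begin{proof}
Append the recommendation as query number $T+1$, and apply Lemma~\ref{lem:pair} to the resulting strategy. The learner recommends the same pair $(p,q)$ on $M^+$ and $M^-$, and $M^+q=M^-q$. As $p$ and $q$ are probability vectors, the positive column and the negative row give
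\[
  g(M^+,p,q)=\max_j\,\big((M^+)^\top p\big)_j-\min_i\,(M^-q)_i\ \ge\ 2K^{-2(T+1)} .
\]
Thus a learner that always finds an $\eps$-equilibrium has either $T\ge K-1$ or $\eps\ge K^{-2(T+1)}$. This proves the remaining claims.
\end{proof}

\begin{corollary}\label{cor:old}
The bounds \eqref{eq:old-gap}, \eqref{eq:old-query} and \eqref{eq:old-exact} hold.
\end{corollary}

\begin{proof}
They are vacuous for $K=1$, so let $K\ge2$. If $1\le T\le(K-3)/2$, then $T\le K-2$ and $K^2\le2^{11/2}K^{5/2}T$. So $\eps\ge K^{-2(T+1)}$ implies \eqref{eq:old-gap}. In \eqref{eq:old-query} we have $1\le\ell\le\log(1/\eps)$, so the denominator is at least $2\log K$ and \eqref{eq:new-query} implies \eqref{eq:old-query}. Finally, $K-1\ge K/2-1$ gives \eqref{eq:old-exact}.
\end{proof}

\subsection{Exact Equilibria: The Last Query}

Theorem~\ref{thm:main} and Proposition~\ref{prop:upper} show that, with arbitrary real queries, exact equilibria cost precisely $K-1$ queries. Restricting the queries to the simplex costs one more.

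\begin{theorem}\label{thm:exact}
For every $K\ge2$, we have $T(0)=K$.
\end{theorem}

The reason is that the value of the game is affine along any line of matrices that share an equilibrium, whereas a single query in the simplex already bounds the value from above. Appendix~\ref{app:exact} applies this to the line through $M^-$ and $M^+$.

\section{Discussion: Future Work and Conclusion}

The lower bounds of \citep{HSEK} follow from the fact that one query can be absorbed by one row and one column. Lemma~\ref{lem:pair} also shows that $K$ queries are needed to compute the value of the game, or to recover the matrix; the latter is Theorem~6 of \citep{HSEK}. The entries of $M^\pm$ depend on the real coordinates of the queries. This is how the construction escapes the obstruction of \citep[Theorem~4]{HSEK}, by which a matrix with entries in a known countable set can be identified with a single query.

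We pay a factor $K^2$ per query to keep the entries bounded. It would be interesting to know whether a border spread over several rows and columns can give the polynomial rate of \citep{KS} by an equally short induction.

\paragraph{Limitations}
Like the original proof, ours is an adversary argument for deterministic learners. It does not recover the polynomial dependence on $1/\eps$ obtained in \citep{KS,WF}, nor the bound of \citep{Tsuchiya} at constant accuracy.

\appendix

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

Proposition~\ref{prop:upper} gives $T(0)\le K$. Suppose that a learner with $T=K-1\ge1$ queries in $\Delta_K\times\Delta_K$ always recommends an exact equilibrium; a shorter learner can be padded to this length. Put $\gamma=K^{-2T}$ and $c=1+2/\gamma$. Dividing every answer by $c$ before passing it to the learner defines a query strategy of length $T$. Let $M^+,M^-$ be given by Lemma~\ref{lem:pair} for this strategy, and set
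\[
  M=M^++\frac1\gamma\,(M^+-M^-).
\]
The entries of $M$ have absolute value at most $c$, and $M$ answers each of the $T$ queries as $M^+$ and $M^-$ do. The learner therefore makes the same recommendation $(p,q)$ on the three matrices $M^+/c$, $M^-/c$ and $M/c$, all of which lie in $\cM_K$. So $(p,q)$ is an equilibrium of $M^+$, $M^-$ and $M$.

An equilibrium of a matrix $A$ satisfies $\min_i(Aq)_i=p^\top Aq=\max_j(A^\top p)_j$. The positive column gives $p^\top M^+q\ge\gamma$ and the negative row gives $p^\top M^-q\le-\gamma$. Hence $p^\top Mq\ge\gamma+2$. But the first query $p_1$ is a probability vector with $M^\top p_1=(M^+)^\top p_1$, so
\[
  p^\top Mq=\min_i\,(Mq)_i\ \le\ p_1^\top Mq=p_1^\top M^+q\ \le\ 1 .
\]
This is a contradiction. \qed

\end{document}
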